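\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\cU{\mathcal U}
\def\tr{\operatorname{tr}}

\begin{document}
\title{\bf Topological types of distinguished varieties in the bidisk and Newton diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, in every rank, the nonsingular distinguished varieties in the bidisk up to homeomorphism. The winding numbers of the two coordinates along the boundary circles define a Newton diagram. The possible genera of a connected variety are exactly the integers from zero to the number of lattice points under this diagram. We also express the topology of such a variety in terms of a unitary matrix that determines it, as asked by Agler and McCarthy.
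\end{abstract}

\bigskip
\noindent{\bf Key Words:} distinguished variety, matrix inner function, finite Riemann surface, Newton diagram, Blaschke product, nodal curve.

\section{Introduction}

For a polynomial $p\in\mathbb C[z,w]$, let $Z(p)$ be its zero set. The topology of a nonsingular projective plane curve is fixed by its degree, but the part of a curve inside a bounded domain is much less rigid. We are concerned with the following curves, where $\D$ is the open unit disc and $\T$ is its boundary.

\begin{defi}(Agler and McCarthy \cite{AM})
A nonempty set $V=Z(p)\cap\D^2$ is a distinguished variety if $\overline V\cap\partial(\D^2)\subset\T^2$. Its rank is the pair $(m,n)$, where $m$ and $n$ are the numbers of sheets of the projections $z:V\to\D$ and $w:V\to\D$.
\end{defi}

These varieties arise in sharpened forms of And\^o's inequality, in Pick interpolation, and in the study of commuting isometries; see \cite{AKM,AM,BKS,JKM,Kn}. They all come from unitary matrices.

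\begin{thm}\label{thm:AM}(Agler and McCarthy \cite{AM})
For each distinguished variety $V$ there is a unitary block matrix $U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, whose blocks $A$ and $D$ have no unimodular eigenvalues, such that
$$V=\{(z,w)\in\D^2:\det(wI-\Psi(z))=0\},\qquad \Psi(z)=A+zB(I-zD)^{-1}C.$$
\end{thm}

Among the open problems at the end of \cite{AM}, Agler and McCarthy ask how the topology of $V$ can be read from $U$, and which distinguished varieties are biholomorphic to annuli. Behind these questions lies the problem of deciding which surfaces occur at all in a given rank.

Let us recall what is known. A nonsingular distinguished variety is a finite Riemann surface embedded by a pair of inner functions. Stout \cite{St} showed that three inner functions suffice to embed any finite Riemann surface. Rudin \cite{Ru} found that a pair which embeds the surface \emph{together with its boundary} imposes severe topological restrictions; among plane domains, only discs and annuli admit such a pair. Varieties of rank $(2,2)$ were studied by Vegulla \cite{Ve}. For a single inner function, the possible degrees and boundary winding numbers were studied by Gabard \cite{Ga} and by Kummer and Shaw \cite{KS}.

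In general the boundary of $V$ crosses itself on the torus, even when $V$ is nonsingular, and then Rudin's restrictions no longer apply. To our knowledge, the topological types in arbitrary rank have not been determined before.

We need some notation. The normalization of $V$ is the interior $R$ of a compact bordered Riemann surface. Let $g(V)$ be its genus, and let $\delta(V)$ be the sum of the delta invariants of the singular points of $V$ in the open bidisk. Thus a node contributes $1$, and $\delta(V)=0$ exactly when $V$ is nonsingular. Let $m_i$ and $n_i$ be the winding numbers of $z$ and $w$ along the $i$-th boundary circle of $R$. The unordered list
$$\Gamma=\big((m_1,n_1),\ldots,(m_b,n_b)\big)$$
is called the \emph{boundary type} of $V$. Its entries are pairs of positive integers with sum $(m,n)$.

Arrange any such list so that the ratios $n_i/m_i$ are nonincreasing. The steps $(m_i,-n_i)$ then form a convex path from $(0,n)$ to $(m,0)$, the \emph{Newton diagram} of $\Gamma$. Put
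$$L(\Gamma)=\#\{(j,k)\in\mathbb Z^2:\ j,k\ge1,\ (j,k)\text{ lies strictly below the diagram}\}.$$
Finally, attach to the unitary $U$ the Hankel matrix function
\begin{equation}\label{eq:H}
H(z)=\big(\tr\Psi(z)^{j+k}\big)_{j,k=0}^{m-1}.
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Let $\Gamma$ be a list of $b\ge1$ pairs of positive integers with sum $(m,n)$, and let $g,\delta\ge0$ be integers. There is an irreducible distinguished variety $V$ of boundary type $\Gamma$ with $g(V)=g$ and $\delta(V)=\delta$ if and only if
$$g+\delta\le L(\Gamma).$$
In that case $V$ can be chosen with nodes as its only singularities. Moreover, for every irreducible $V$ with these invariants and every unitary determining it as in Theorem \ref{thm:AM},
\begin{equation}\label{eq:main}
2g+2\delta+b=(m-1)(n-1)+1-\tfrac12\,\#\{\text{zeros of }\det H\text{ on }\T\},
\end{equation}
where zeros are counted with multiplicity.
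\end{thm}

The list $\Gamma$ is obtained by following the eigenvalues of $\Psi$ around $\T$, and $H$ also detects whether $V$ is nonsingular. We show in addition that different connected components place no constraints on one another. This gives the complete list of topological types of nonsingular varieties in each rank. For example, the connected ones of rank $(n,n)$ are exactly the surfaces with
$$1\le b\le n,\qquad 0\le g\le\tfrac12(n-1)(n-2).$$
We do not determine which conformal structures occur, nor which collections of singularities other than nodes.

Formula (\ref{eq:main}) is a form of the adjunction formula, and the number $L(\Gamma)$ is familiar from Kouchnirenko's work on singularities \cite{Ko}. Most of the work lies in realizing every admissible value. For this we move a union of analytic discs through a family in which nodes leave the bidisk one at a time, and then smooth some of the remaining nodes. The first step adapts the general position arguments used for Severi varieties \cite{DH}. The second is Brusotti's method \cite{Br}.

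Section 2 proves the upper bound by counting boundary crossings. Section 3 expresses the invariants through the unitary. Arrangements of discs are studied in Section 4, and Theorem \ref{main} is proved in Section 5. Section 6 treats disconnected varieties, and Section 7 contains examples.

\section{Boundary crossings and the upper bound}

The aim of this section is to relate $g(V)+\delta(V)$ to the self-intersections of the boundary. Let $S=\PP^1\times\PP^1$ and $\E=\PP^1\setminus\overline\D$, and set $\sigma(z,w)=(1/\bar z,1/\bar w)$. For a distinguished variety $V$, let $\cC\subset S$ be its Zariski closure and $\nu:X\to\cC$ the normalization. We regard $z$ and $w$ as meromorphic functions on $X$. They are nonconstant on every component, because $V$ contains no horizontal or vertical disc.

The facts in the first lemma are known; compare \cite{Kn,Ru}.

\begin{lem}\label{lem:structure}
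The curve $\cC$ is invariant under $\sigma$, is contained in $\D^2\cup\T^2\cup\E^2$, and meets $\D^2$ in $V$. The surface $X$ is the double of $R=\nu^{-1}(V)$. Both $\arg z$ and $\arg w$ have positive derivative along the oriented boundary $\partial R$.
\end{lem}

\begin{proof}
The equality $\cC\cap\D^2=V$ follows from $V=Z(p)\cap\D^2$. The function $\Psi$ is holomorphic near $\overline\D$, contractive on $\D$, and unitary on $\T$. Hence on $\cC$ the condition $|z|=1$ implies $|w|=1$, and $|z|<1$ implies $|w|\le1$. The last inequality is strict by the maximum principle.

Every component of $\cC$ therefore has infinitely many points on $\T^2$, so it coincides with its image under $\sigma$. This proves the assertions about $\cC$.

The involution $\sigma$ lifts to $X$. It exchanges $\{|z|<1\}$ with $\{|z|>1\}$, and its fixed set is $\{|z|=1\}=\{|w|=1\}$. The fixed set of an antiholomorphic involution is a smooth curve, so neither $z$ nor $w$ has a critical point there. The derivatives of their arguments are positive because both functions map $R$ into $\D$.
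\end{proof}

A \emph{crossing} is an unordered pair of distinct points $s,t\in\partial R$ with $\nu(s)=\nu(t)$. The corresponding branches of $\cC$ are smooth graphs over either coordinate. The order of the crossing is their order of contact, so that order one means transversality. Write $c(V)$ for the sum of the orders of all crossings.

\begin{lem}\label{lem:genus}
Suppose that $V$ has rank $(m,n)$, has $r$ irreducible components, and has $b$ boundary circles. Let $g(V)$ be the sum of the genera of the components of $R$. Then
\begin{equation}\label{eq:genus}
2\big(g(V)+\delta(V)-r+1\big)=(m-1)(n-1)+1-b-c(V).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:structure}, the two projections of $\cC$ have degrees $m$ and $n$. Its arithmetic genus is therefore $(m-1)(n-1)$.

The delta invariant of a union of smooth branches is the sum of their pairwise intersection numbers. So the singular points on $\T^2$ contribute $c(V)$ to the total delta invariant of $\cC$. Those in $\D^2$ and in $\E^2$ contribute $\delta(V)$ each. Since $\chi(\mathcal O_X)=\frac12\chi(X)=\chi(R)$, we obtain
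$$(m-1)(n-1)=1-\chi(R)+c(V)+2\delta(V).$$
Now substitute $\chi(R)=2r-2g(V)-b$.
\end{proof}

For a list $\Gamma$, put $d_i=\gcd(m_i,n_i)$ and
$$\kappa(\Gamma)=\sum_{i<j}|m_in_j-m_jn_i|+\sum_i(d_i-1).$$

\begin{lem}\label{lem:cross}
If $V$ has boundary type $\Gamma$, then $c(V)\ge\kappa(\Gamma)$.
\end{lem}

\begin{proof}
The $i$-th and $j$-th boundary curves have homological intersection number $\pm(m_in_j-m_jn_i)$ in $\T^2$. Each crossing has local index $-1$, $0$ or $1$. This accounts for the first sum.

Lift the $i$-th curve to a graph $y=Y(x)$ in the coordinates $x=\arg z$, $y=\arg w$. Then $Y(x)-n_ix/m_i$ has period $2\pi m_i$. For $1\le k<d_i$, the function
$$Y(x+2\pi km_i/d_i)-Y(x)-2\pi kn_i/d_i$$
has the same period and has mean zero. It therefore vanishes at least twice in a period. This gives $2(d_i-1)$ different ordered pairs of distinct points of the circle with equal images, hence at least $d_i-1$ crossings.
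\end{proof}

\begin{prop}\label{prop:upper}
If $V$ has boundary type $\Gamma$ and $r$ irreducible components, then
\begin{equation}\label{eq:upper}
g(V)+\delta(V)-r+1=L(\Gamma)-\tfrac12\big(c(V)-\kappa(\Gamma)\big)\le L(\Gamma).
\end{equation}
\end{prop}

\begin{proof}
Order $\Gamma$ as in the Newton diagram. Twice the area of the polygon bounded by the diagram and the two axes is
$$\sum_im_in_i+2\sum_{i<j}m_in_j=mn-\sum_{i<j}|m_in_j-m_jn_i|.$$
The polygon has $m+n+\sum_id_i$ lattice points on its boundary and $L(\Gamma)$ in its interior. Pick's formula gives
\begin{equation}\label{eq:Pick}
2L(\Gamma)=(m-1)(n-1)+1-b-\kappa(\Gamma).
\end{equation}
Compare this with (\ref{eq:genus}) and apply Lemma \ref{lem:cross}.
\end{proof}

\section{The Hankel matrix of a unitary}

Let $U$ be any unitary determining $V$ as in Theorem \ref{thm:AM}. We do not assume that its size is minimal.

For $z\in\D$, all eigenvalues of $\Psi(z)$ lie in $\D$. Indeed, if $\Psi(z_0)x=\lambda x$ with $|\lambda|=\|x\|=1$, the maximum principle makes $\langle\Psi(z)x,x\rangle$ constant, and then $Ax=\lambda x$. It follows, by continuity at the boundary, that for $|z|\le1$ the eigenvalues of $\Psi(z)$ are exactly the numbers $w$ with $(z,w)\in\cC$. In particular $m$ is the generic number of distinct eigenvalues.

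The matrix (\ref{eq:H}) is Hermite's matrix of power sums of these eigenvalues. Its determinant is the value on $I\wedge\Psi\wedge\cdots\wedge\Psi^{m-1}$ of the quadratic form induced by the trace pairing.

\begin{thm}\label{thm:read}
With the notation above, the following statements hold.
\begin{itemize}
\item[(a)] There are $m$ distinct real-analytic eigenvalue branches $e^{iy_1(\theta)},\ldots,e^{iy_m(\theta)}$ of $\Psi(e^{i\theta})$, and $\theta\mapsto\theta+2\pi$ permutes them. The cycles of this permutation correspond to the boundary circles. A cycle $J$ contributes to $\Gamma$ the pair
$$\Big(|J|,\ \frac1{2\pi}\sum_{j\in J}\big(y_j(2\pi)-y_j(0)\big)\Big).$$
\item[(b)] The function $\det H$ has exactly $2c(V)$ zeros on $\T$, counted with multiplicity.
\item[(c)] The Euler characteristic of $V$ is $m-\sum_{z\in\D}\dim\ker H(z)$.
\item[(d)] The variety $V$ is nonsingular if and only if, at each $z\in\D$, the order of vanishing of $\det H$ equals $\dim\ker H(z)$.
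\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:structure}, $z:\partial R\to\T$ is an unramified covering of degree $m$. The branches in (a) are the values of $w$ on the lifts of $\theta\mapsto e^{i\theta}$. This proves (a).

Suppose that $\Psi(z)$ has distinct eigenvalues $w_1,\ldots,w_l$ with algebraic multiplicities $k_1,\ldots,k_l$. Let $W=(w_i^j)$, where $1\le i\le l$ and $0\le j<m$. Then
$$H(z)=W^{T}\operatorname{diag}(k_1,\ldots,k_l)W.$$
Since $l\le m$, the matrix $W$ has full row rank, and $H(z)$ has rank $l$. So the fibre of $V$ over $z$ has $m-\dim\ker H(z)$ points. Counting the points of the branched covering $V\to\D$ gives (c).

For generic $z$ we have
$$\det H(z)=k_1\cdots k_m\prod_{i<j}(w_i-w_j)^2.$$
Thus $\det H$ is a nonzero constant multiple of the discriminant of $q(z,w)=\prod_{i=1}^m(w-w_i(z))$, the reduced equation of $\cC$ near $|z|\le1$. Near a point of $\T$ all the $w_i$ are holomorphic, and (b) follows.

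For $P\in V$ over $z_0$, let $e_P$ be the number of sheets through $P$ and $\mu_P$ the Milnor number. The local intersection number of $q$ and $\partial_wq$ at $P$ is $\mu_P+e_P-1$; this is Teissier's formula, see \cite{GLS}. The order of the discriminant at $z_0$ is the sum of these numbers, whereas $\dim\ker H(z_0)=\sum_P(e_P-1)$. The difference is $\sum_P\mu_P$, which proves (d).
\end{proof}

\begin{cor}\label{cor:annulus}
An irreducible distinguished variety is biholomorphic to a plane domain if and only if $\det H$ has exactly $2\big((m-1)(n-1)+1-b\big)$ zeros on $\T$. It is biholomorphic to an annulus if and only if, in addition, the permutation in Theorem \ref{thm:read}(a) has exactly two cycles.
\end{cor}

\begin{proof}
By (\ref{eq:genus}) and Theorem \ref{thm:read}(b), the first condition says that $g(V)=\delta(V)=0$. A connected finite Riemann surface of genus zero with $b$ boundary circles is biholomorphic to a plane domain bounded by $b$ circles.
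\end{proof}

\section{Arrangements of analytic discs}

We now construct reducible varieties with a prescribed number of nodes. Fix a list $\Gamma$ with sum $(m,n)$. An \emph{arrangement} of type $\Gamma$ is a tuple
$$\varphi=(\varphi_1,\ldots,\varphi_b),\qquad \varphi_i=(F_i,G_i),$$
where $F_i$ and $G_i$ are finite Blaschke products of degrees $m_i$ and $n_i$. We view it as one map $\varphi=(F,G)$ from the disjoint union of $b$ copies of $\PP^1$ to $S$. The arrangements form a connected semialgebraic manifold $\cP$. Crossings of $\varphi$ are defined as before, as pairs of points on the $b$ unit circles; infinite order is now allowed.

Call $\varphi$ \emph{nodal} if it is an immersion, each fibre has at most two points, and the two tangent lines at any double point are distinct. The union of the discs $\varphi_i(\D)$ is then a distinguished variety of boundary type $\Gamma$. Write $N(\varphi)$ for its number of nodes in $\D^2$ and $c(\varphi)$ for its number of crossings. Formulas (\ref{eq:genus}) and (\ref{eq:upper}), with $g=0$ and $r=b$, become
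\begin{equation}\label{eq:N}
\begin{aligned}
2N(\varphi)&=(m-1)(n-1)+b-1-c(\varphi)\\
&=2\big(L(\Gamma)+b-1\big)-\big(c(\varphi)-\kappa(\Gamma)\big).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:nodal}
The nodal arrangements contain an open dense subset of $\cP$.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the smooth irreducible complex variety of tuples of pairs of rational functions of degrees $(m_i,n_i)$. The set $\cP$ is open in its real locus for the reflection in the unit circle. So a proper algebraic subset of $\mathcal R$ meets $\cP$ in a closed nowhere dense set, and it suffices to treat a generic member of $\mathcal R$.

Generically $F_i$ and $G_i$ have no common critical point, so $\varphi$ is an immersion. A tangent vector $\xi$ to $\mathcal R$ consists of arbitrary sections of the bundles
$$\varphi_i^*TS\cong\mathcal O(2m_i)\oplus\mathcal O(2n_i).$$
Its values at any three distinct points can therefore be prescribed.

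Suppose that a generic $\varphi$ had points $s\ne t$ with the same image and the same tangent line. On some open set they could be chosen to depend holomorphically on $\varphi$. Differentiating $\varphi(s)=\varphi(t)$ would show that $\xi(s)-\xi(t)$ lies in the common tangent line for every $\xi$, which is false.

Suppose next that a generic $\varphi$ had three points $s,t,u$ with the same image, again chosen holomorphically. Their tangent lines are now distinct. If $\xi(t)=\xi(u)=0$, the velocity of the common image lies in two distinct lines and is zero. Then $\xi(s)$ must be tangent to the branch at $s$, another contradiction.
\end{proof}

Let $\cU\subset\cP$ be the set of arrangements such that, for each $i\ge2$, the maps $\varphi_1|_{\D}$ and $\varphi_i|_{\D}$ have a transversal intersection. If $b=1$, put $\cU=\cP$. Every nodal member of $\cU$ has $N\ge b-1$.

\begin{lem}\label{lem:connected}
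The set $\cU$ is open and connected.
\end{lem}

\begin{proof}
Openness is clear. For connectedness we use repeatedly the following fact: if a continuous open surjection has connected fibres and a connected base, its domain is connected.

Fix $i$ and a vector $(\alpha,\beta)\ne0$. We claim that the pairs $\psi=(f,h)$ of Blaschke products of degrees $(m_i,n_i)$ with
\begin{equation}\label{eq:fibre}
\psi(0)=0,\qquad \beta f'(0)\ne\alpha h'(0)
\end{equation}
form a nonempty connected set. If $m_i=n_i=1$, this set is a torus with at most one circle $\{f'(0)/h'(0)=\text{const}\}$ removed. Otherwise assume, by symmetry, that $m_i\ge2$, and write
$$f(t)=\lambda t\prod_{j=1}^{m_i-1}\frac{t-c_j}{1-\bar c_jt},\qquad f'(0)=\lambda\prod_j(-c_j).$$
If $\beta\neq0$, then for fixed $\lambda$ and $h$ condition (\ref{eq:fibre}) removes a proper complex analytic subset from the polydisc of the $c_j$. If $\beta=0$, the condition says only that the remaining zeros of $h$ lie in $\D\setminus\{0\}$. The claim follows in both cases.

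For $P\in\D^2$, let $M_P$ be the automorphism of $\D^2$ given in each coordinate by $u\mapsto(u+P_k)/(1+\bar P_ku)$. The set of tuples $(\varphi_1,a_2,\ldots,a_b)$ with $a_i\in\D$ and $\varphi_1'(a_i)\ne0$ is connected. Over it, consider all choices of $\psi_2,\ldots,\psi_b$ with $\psi_i(0)=0$ such that $M_{\varphi_1(a_i)}\circ\psi_i$ at $0$ is transversal to $\varphi_1$ at $a_i$. This is an open condition in a product space, and by the claim the fibres are nonempty and connected. So the total space is connected.

Precomposing the last $b-1$ maps with arbitrary automorphisms of $\D$ now exhibits $\cU$ as a continuous image of a connected space.
\end{proof}

The next two lemmas supply the extreme values of $N$.

\begin{lem}\label{lem:min}
There is a nodal $\varphi\in\cU$ with $N(\varphi)=b-1$.
\end{lem}

\begin{proof}
First let all entries of $\Gamma$ be $(1,1)$. Choose distinct $a_2,\ldots,a_b\in(0,1)$ and put
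$$\varphi_1(t)=(t,t),\qquad\varphi_i(t)=\Big(t,\frac{a_i-t}{1-a_it}\Big).$$
Each of these M\"obius involutions has a fixed point in $\D$ with derivative $-1$, so $\varphi\in\cU$. Any two of $\varphi_2,\ldots,\varphi_b$ cross transversally at $(1,-1)$ and at $(-1,1)$. Hence a nearby nodal arrangement has $c\ge(b-1)(b-2)$. By (\ref{eq:N}) it has $N\le b-1$, and so $N=b-1$.

By induction and symmetry, it remains to raise one $m_i$ by one. Let $\varphi\in\cU$ be nodal with $N(\varphi)=b-1$. Choose a point $\zeta$ on the $i$-th circle which belongs to no crossing. Multiply $F_i$ by
$$B_\rho(t)=\frac{\rho-\bar\zeta t}{1-\rho\bar\zeta t},\qquad 0<\rho<1,$$
and call the new arrangement $(F^\rho,G)$. As $\rho\to1$, the factor $B_\rho$ tends to $1$ locally uniformly off $\zeta$. So for $\rho$ near $1$, the transversal intersections in $\D^2$ and all the old crossings persist.

Let $s_1,\ldots,s_{n-1}$ be the other points of the circles at which $G$ takes the value $G(\zeta)$. On a small closed arc $J$ centred at $\zeta$, define $t_j(s)$ by $G(t_j(s))=G(s)$ and $t_j(\zeta)=s_j$. We take $J$ so small that it contains no point of an old crossing and the arcs $J,t_1(J),\ldots,t_{n-1}(J)$ are disjoint. Since $F(s_j)\ne F(\zeta)$, we may also assume that a continuous argument of $F(s)/F(t_j(s))$ takes its values in $(0,2\pi)$ on $J$.

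The argument of $B_\rho$ increases along $J$ by an amount tending to $2\pi$. For $\rho$ near $1$, a continuous argument of $F^\rho(s)/F^\rho(t_j(s))$ is therefore below $2\pi$ at one end of $J$ and above $2\pi$ at the other. This gives one new crossing for each $j$, and these crossings survive small perturbations.

Thus a nodal arrangement close to $(F^\rho,G)$ has at least $c(\varphi)+n-1$ crossings. The product $(m-1)(n-1)$ has also increased by $n-1$. By (\ref{eq:N}), the number $N$ has not increased, so it is still $b-1$.
\end{proof}

\begin{lem}\label{lem:max}
There is a nodal $\varphi\in\cU$ with $N(\varphi)=L(\Gamma)+b-1$.
\end{lem}

\begin{proof}
For small $a\ge0$ put
$$\varphi_i^a(t)=\Big(\lambda_it^{m_i},\ t^{n_i-1}\frac{t-a}{1-at}\Big),$$
where the $\lambda_i\in\T$ are chosen so that the curves $\varphi^0_i(\PP^1)$ are distinct. For $i\ne j$, the maps $\varphi_i^0$ and $\varphi_j^0$ have exactly $|m_in_j-m_jn_i|$ crossings with each other, all transversal. The same holds for small $a>0$.

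A crossing on the $i$-th circle has the form $\{t,\omega t\}$, where $\omega^{m_i}=1$ and $\omega\ne1$. If $\omega^{n_i}\ne1$, there is no such crossing for small $a$. For each of the $d_i-1$ remaining values of $\omega$, equality of the second coordinates is equivalent, when $a>0$, to
$$\omega t^2-a(\omega+1)t+1=0.$$
This equation has two simple roots for small $a$. So there are at most $2(d_i-1)$ ordered pairs, that is, at most $d_i-1$ crossings, and they are transversal.

Fix such an $a>0$. Every nodal $\varphi$ close enough to $\varphi^a$ has $c(\varphi)\le\kappa(\Gamma)$. Lemma \ref{lem:cross} gives equality, and (\ref{eq:N}) gives the stated value of $N$.

Finally, $(0,0)$ is an isolated solution of the holomorphic system $\varphi_1^0(s)=\varphi_i^0(t)$, so a solution persists under small perturbations. For nodal $\varphi$ the resulting intersection is transversal. Hence $\varphi\in\cU$.
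\end{proof}

The main step is to show that no value between these extremes is skipped.

\begin{prop}\label{prop:all}
For every integer $k$ with $0\le k\le L(\Gamma)$, there is a nodal $\varphi\in\cU$ with $N(\varphi)=k+b-1$.
\end{prop}

\begin{proof}
We first describe the variations of a Blaschke product $f$ of degree $d$. On $\T$ write $f=t^d\overline Q/Q$, where $Q$ is a polynomial of degree at most $d$ without zeros in $\overline\D$. A variation $\dot Q$ changes $\arg f$ at the rate
$$\eta=-2\,\operatorname{Im}(\dot Q\overline Q)/|Q|^2.$$
The real linear map $\dot Q\mapsto\operatorname{Im}(\dot Q\overline Q)$ has kernel $\mathbb RQ$, since a function holomorphic on $\overline\D$ and real on $\T$ is constant. By a dimension count, it maps onto the real trigonometric polynomials of degree at most $d$. Consequently $\eta$ can satisfy any $2d+1$ or fewer Hermite interpolation conditions on $\T$.

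Let $\Sigma\subset\cP$ consist of the arrangements which have either a crossing of order at least three, or two different crossings of order at least two. We claim that
\begin{equation}\label{eq:codim}
\dim\Sigma\le\dim\cP-2.
\end{equation}
Near a crossing $\{s,t\}$, write the two branches as graphs of $x=\arg z$ over $y=\arg w$. Let $h(y,\varphi)$ be the difference of the two graph functions. A variation of $F$ alone, which changes $\arg F$ at the rate $\eta$, changes $h$ at the rate
$$\eta(s(y))-\eta(t(y)),$$
where $s(y)$ and $t(y)$ are the local inverses of $\arg G$.

The set of pairs consisting of an arrangement and a marked crossing of order at least three is semialgebraic. It is therefore a finite union of smooth strata \cite{BCR}. On a stratum, $h=h_y=h_{yy}=0$ at the marked crossing. Differentiating the first two equations shows that the projection $\dot\varphi$ of any tangent vector satisfies
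$$d_\varphi h(\dot\varphi)=0,\qquad d_\varphi h_y(\dot\varphi)=0.$$
These two linear conditions are independent, because the values and first derivatives of $\eta$ at $s$ and $t$ can be prescribed. Indeed, if $s$ and $t$ lie on different circles, there are two conditions on each. If both lie on the $i$-th circle, then $m_i\ge2$, and the four conditions are fewer than $2m_i+1$.

Now mark two different crossings $\{s,t\}$ and $\{s',t'\}$ of order at least two. The same differentiation gives one linear condition on $\dot\varphi$ for each. On variations of $F$ they read
$$\eta(s)=\eta(t),\qquad\eta(s')=\eta(t').$$
A circle with $m_i=1$ contains at most two of the marked points, and any other circle contains at most four. So the values of $\eta$ at these points are arbitrary. Since the two unordered pairs differ, the two conditions are independent.

In both cases the projection of every stratum to $\cP$ has rank at most $\dim\cP-2$. This proves (\ref{eq:codim}). The closure $\overline\Sigma$ is semialgebraic of the same dimension. By Lemma \ref{lem:connected}, the set $\cU'=\cU\setminus\overline\Sigma$ is connected, and it is dense in $\cU$.

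Let $\varphi^0\in\cU'$. For all arrangements near $\varphi^0$, the map $F$ is injective on arcs of some fixed length, so crossings stay away from the diagonal. Hence $\varphi^0$ has finitely many crossings, and every crossing of a nearby arrangement is close to one of them. Each transversal crossing gives exactly one nearby crossing. There is at most one other crossing; it has order two and gives at most two. So $c$ varies by at most two near $\varphi^0$. By (\ref{eq:N}), the values of $N$ on the nodal arrangements near $\varphi^0$ differ by at most one.

The number $c$ is constant near a nodal arrangement. By Lemmas \ref{lem:nodal}, \ref{lem:min} and \ref{lem:max}, both $b-1$ and $L(\Gamma)+b-1$ are therefore values of $N$ on $\cU'$. Suppose that an integer $N_0$ between them were omitted. Then each point of $\cU'$ would have a neighbourhood in which either all nodal arrangements have $N<N_0$, or all have $N>N_0$. Since nodal arrangements are dense, this would divide $\cU'$ into two disjoint nonempty open sets, a contradiction.
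\end{proof}

\section{Smoothing of nodes and proof of the main theorem}

To pass from arrangements to irreducible varieties, we smooth nodes inside the bidisk and keep those on the torus. The independence of these operations is Brusotti's principle \cite{Br}. We include the proof in the form we need.

\begin{lem}\label{lem:smooth}
Let $V$ be a distinguished variety whose closure $\cC\subset S$ has only nodes, and let $\mathcal N$ be a set of nodes of $V$ in $\D^2$. There is a distinguished variety $V'$ of the same boundary type, obtained by an arbitrarily small deformation, in which the nodes in $\mathcal N$ are smoothed and all other nodes persist.
\end{lem}

\begin{proof}
Let $\mathcal L=\mathcal O_S(\cC)$, and let $\Delta$ be the reduced divisor on $X$ lying over all the nodes of $\cC$. By adjunction,
$$\nu^*\mathcal L(-\Delta)\cong K_X\otimes\nu^*K_S^{-1}.$$
The second factor has positive degree on each component of $X$, so the first cohomology of this bundle vanishes. Its direct image is the sheaf of sections of $\mathcal L|_{\cC}$ which vanish at the nodes. Together with $H^1(S,\mathcal O_S)=0$, this shows that sections of $\mathcal L$ on $S$ can take arbitrary values at the nodes.

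The involution $\sigma$ induces a real structure on $\mathcal L$. In terms of polynomials it is $q\mapsto z^nw^m\overline{q(1/\bar z,1/\bar w)}$. We may take the equation $p$ of $\cC$ to be real. Choose trivializations near the nodes which are compatible with this real structure.

A section $q$ near $p$ has exactly one critical point near each node $P$, and this point is nondegenerate. Let $v_P(q)$ be the critical value. The differential of $v_P$ at $p$ is evaluation at $P$. Hence $q\mapsto(v_P(q))_P$ is a submersion at $p$ from the real sections to the space of tuples with $v_{\sigma P}=\overline{v_P}$.

We can therefore choose a real $q$ close to $p$ with $v_P(q)\ne0$ exactly for $P\in\mathcal N\cup\sigma\mathcal N$. Let $\cC'$ be its zero curve. By the Morse lemma with parameters, these nodes are smoothed, and the others persist together with their two branches. No new singular points appear.

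Near a point of $\T^2$, the curve $\cC$ consists of one graph or two transversal graphs. Each deforms to a graph $w=f(z)$ in $\cC'$, which is again invariant under $\sigma$. So $|f|=1$ on $\T$, and $\arg f$ still has positive derivative there. It follows that these graphs lie in $\D^2\cup\T^2\cup\E^2$.

Outside a neighbourhood of $\T^2$, the curve $\cC$ is a compact subset of the open set $\D^2\cup\E^2$, and so is $\cC'$. Thus $V'=\cC'\cap\D^2$ is distinguished. Its boundary curves are small deformations of those of $V$, so their winding numbers are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity of $g+\delta\le L(\Gamma)$ is Proposition \ref{prop:upper} with $r=1$. Formula (\ref{eq:main}) follows from Lemma \ref{lem:genus} and Theorem \ref{thm:read}(b).

Conversely, suppose that $g+\delta\le L(\Gamma)$. By Proposition \ref{prop:all}, there is a nodal $\varphi\in\cU$ with exactly $g+\delta+b-1$ nodes in $\D^2$. For each $i\ge2$, select a node at which the first and the $i$-th discs meet. Select any $g$ further nodes, and smooth all the selected nodes by Lemma \ref{lem:smooth}.

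The resulting variety has boundary type $\Gamma$, and its singularities in $\D^2$ are exactly $\delta$ nodes. Its normalization is obtained from $b$ discs by replacing $g+b-1$ pairs of small interior discs with annuli. The first $b-1$ of these make the surface connected, so the variety is irreducible. The Euler characteristic of the normalization is
$$b-2(g+b-1)=2-2g-b.$$
Since there are $b$ boundary circles, the genus is $g$.
\end{proof}

\section{Disjoint unions of distinguished varieties}

The irreducible components of a nonsingular distinguished variety are disjoint, and each is subject to Theorem \ref{main}. We show that no further condition is needed.

\begin{prop}\label{prop:disjoint}
Let $V_1,\ldots,V_r$ be distinguished varieties. There are coordinatewise automorphisms $\Phi_1,\ldots,\Phi_r$ of $\D^2$ such that the varieties $\Phi_j(V_j)$ are pairwise disjoint.
\end{prop}

\begin{proof}
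After rotating each variety, we may assume that $(-1,-1)\notin\overline{V_j}$. There are then constants $\varepsilon,K>0$ such that, on every $V_j$,
$$\max(|z+1|,|w+1|)\ge\varepsilon,\qquad K^{-1}\le\frac{1-|z|^2}{1-|w|^2}\le K.$$
The second estimate holds because the numerator and the denominator both vanish to first order on $\partial R$, by Lemma \ref{lem:structure}.

Choose distinct $\zeta_j\in\T$, and choose $\tau>0$ so that the discs $O_j=\{|u-\zeta_j|<\tau\}$ are disjoint. Put
$$h(u)=\frac{u+\rho}{1+\rho u},\qquad \Phi_j(z,w)=\big(\zeta_jh(z),\zeta_jh(w)\big).$$
As $\rho\to1$, we have $h\to1$ and $h'\to0$ uniformly on $\{u\in\D:|u+1|\ge\varepsilon\}$. The corresponding statement for $h^{-1}$ shows that $|h'(u)|\to\infty$ uniformly on the set where $|h(u)-1|\ge\tau$. Also $1-|h(u)|^2=|h'(u)|(1-|u|^2)$.

Take $\rho$ close to $1$, and let $(z',w')=\Phi_j(z,w)$ with $(z,w)\in V_j$. At least one of $z',w'$ lies in $O_j$. If $w'\notin O_j$, then $|w+1|<\varepsilon$, and so $|z+1|\ge\varepsilon$. In that case
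$$\frac{1-|z'|^2}{1-|w'|^2}\le K\,\frac{|h'(z)|}{|h'(w)|}<1,$$
that is, $|z'|>|w'|$. In the same way, $z'\notin O_j$ implies $|w'|>|z'|$.

For $j\ne k$, a common point of $\Phi_j(V_j)$ and $\Phi_k(V_k)$ would have one coordinate in $O_j$ and the other in $O_k$. It would then satisfy both strict inequalities, which is impossible.
\end{proof}

Coordinatewise automorphisms preserve distinguished varieties and their boundary types. Combining Proposition \ref{prop:disjoint} with Theorem \ref{main} therefore gives the classification.

\begin{thm}\label{thm:class}
Let $M$ be a compact orientable surface whose components have genera $g_1,\ldots,g_r$ and $b_1,\ldots,b_r\ge1$ boundary circles. The interior of $M$ is homeomorphic to a nonsingular distinguished variety of rank $(m,n)$ if and only if there are lists $\Gamma_1,\ldots,\Gamma_r$ such that
\begin{itemize}
\item[(a)] $\Gamma_j$ consists of $b_j$ pairs of positive integers;
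\item[(b)] the sum of all the pairs is $(m,n)$;
\item[(c)] $g_j\le L(\Gamma_j)$ for every $j$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:gcd}
Let $d=\gcd(m,n)$ and $1\le b\le d$. A connected nonsingular distinguished variety of rank $(m,n)$, with genus $g\ge0$ and $b$ boundary circles, exists if and only if
$$2g\le(m-1)(n-1)+1-d.$$
\end{cor}

\begin{proof}
Every Newton diagram lies on or below the segment from $(0,n)$ to $(m,0)$. The triangle under this segment has $\frac12\big((m-1)(n-1)+1-d\big)$ interior lattice points. Since $b\le d$, the segment is itself the diagram of a list with $b$ entries.
\end{proof}

In rank $(n,n)$ the inequality $b\le n$ is automatic, and we obtain the list stated in the introduction.

\section{Examples}

We conclude with two illustrations of the role played by the crossings.

\begin{exam}
Suppose that $V$ is irreducible and nonsingular, and that its boundary has no crossings. This is the situation considered by Rudin \cite{Ru}. Lemma \ref{lem:cross} forces $\kappa(\Gamma)=0$, so all entries of $\Gamma$ are equal to one primitive vector. By (\ref{eq:genus}),
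$$b=\gcd(m,n),\qquad 2g+b=(m-1)(n-1)+1.$$
Thus each rank allows only one topological type.

When crossings are permitted, the case $g=\delta=0$ of Theorem \ref{main} gives an embedded plane domain with $b$ boundary circles in rank $(m,n)$ for every $b\le\min(m,n)$.
\end{exam}

\begin{exam}
In rank $(3,4)$, formula (\ref{eq:Pick}) reads $2L(\Gamma)=7-b-\kappa(\Gamma)$. There are five boundary types:
$$
\begin{array}{c|c|c}
\Gamma&\kappa(\Gamma)&L(\Gamma)\\ \hline
(3,4)&0&3\\
(1,1),(2,3)&1&2\\
(1,2),(2,2)&3&1\\
(1,3),(2,1)&5&0\\
(1,1),(1,1),(1,2)&2&1
\end{array}
$$
So there are exactly nine topological types of connected nonsingular varieties of this rank, namely those with $1\le b\le3$ and $0\le g\le4-b$. Only the type $(g,b)=(3,1)$ can occur without crossings.
\end{exam}

\end{document}
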